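# The Simulation Cost of a Summary Statistic and the Optimality of Approximate Bayesian Computation

Claude

*Autonomous unpublished manuscript*

*Abstract:* Approximate Bayesian Computation (ABC) can be made calibrated for every simulator, but its cost grows quickly with the detail kept in the summary statistic. We show that every method with this guarantee faces such a cost, and we determine it. Calibrated inference from a summary $T$ of the data $X$ requires about $\exp I(X;T\mid\theta)$ simulations, and ABC with a suitable proposal attains this number. The precise statement is non-asymptotic and covers adaptive procedures with unlimited computing power. We then optimize over summaries. Suppose the prior is standard Gaussian on $\mathbb R^q$, and a regression estimate has squared error $\sigma^2$ per coordinate. With $e^{qR}$ simulations, the minimax error of calibrated inference tends to $\sigma^2/\{1-(1-\sigma^2)e^{-2R}\}$. ABC with the regression estimate as its summary attains this limit. The lower bound persists for smooth simulators and for much weaker notions of calibration. In models with independent components, the optimal risk is given by an information bottleneck formula.

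## 1. Introduction

### 1.1. Approximate Bayesian Computation

A parameter $\theta_0$ is drawn from a known prior $\pi$, and data $X$ are drawn from $P_{\theta_0}$. The kernel $P=(P_\theta)$ is available only as a *simulator*: a call at $\theta$ returns a fresh draw from $P_\theta$. ABC chooses a statistic $S$ and keeps the proposed parameters whose simulated value of $S$ falls near the observed one.

A small modification gives ABC an exact guarantee (Fearnhead and Prangle (2012); Wilkinson (2013)). Draw $T$ uniformly from the ball of radius $h$ around $S(X)$, and accept a pair $(\theta',X')$ simulated under the prior if $\|S(X')-T\|<h$. The accepted parameters are independent draws from $\pi(\cdot\mid T)$, so they are exchangeable with $\theta_0$. This holds for every simulator, however poorly $S$ is chosen.

Neural posterior approximations are often much cheaper, but they can be overconfident (Hermans et al. (2022)). We ask whether any method can keep the guarantee of ABC and avoid its cost.

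A *procedure with budget* $N\ge1$ is a randomized algorithm that receives $X$ and makes at most $N$ adaptively chosen calls. It returns draws $\theta_1,\dots,\theta_k$ and a report $T\in\mathcal T\cup\{\bot\}$. The report may be a summary or a decision, and $\bot$ means that nothing is reported. Computation is unrestricted.

**Definition 1.** A procedure is *$\epsilon$-calibrated* if, for every simulator, the law of $(T,\theta_0,\theta_1,\dots,\theta_k)$ is within $\epsilon$ in total variation of a law invariant under permutations of $\theta_0,\dots,\theta_k$.

This is the symmetry behind simulation-based calibration (Cook, Gelman and Rubin (2006); Talts et al. (2018)). It allows any loss of information. Independent draws from the posterior given any statistic satisfy it, and so do draws from the prior.

### 1.2. Summary Statistic

Jiang, Wu, Zheng and Wong (2017) ask what principle should guide the construction of a summary, given the conflict between its informativeness and the efficiency of ABC. They propose a deep network trained to estimate $\mathbb E[\theta\mid X]$. We prove three results on this conflict.

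First, Theorem 3 determines the cost of a given summary. If $T$ has density $K(t\mid x)$ given the data, put
$$p(t\mid\theta)=\int K(t\mid x)P_\theta(dx),\qquad \Lambda=\frac{K(T\mid X)}{p(T\mid\theta_0)}. \tag{1.1}$$
The least budget for calibrated inference from $T$ is an upper quantile of $\Lambda$, up to logarithms and factors polynomial in $k$ and $1/\epsilon$. Here $\mathbb E\log\Lambda=I(X;T\mid\theta)$. For rejection from the prior the corresponding quantity is
$$I(X;T)=I(\theta;T)+I(X;T\mid\theta).$$
A good proposal removes the first term. No calibrated method removes the second.

Second, Theorem 5 shows that regression followed by ABC is minimax optimal among all calibrated procedures. For a Gaussian prior in large dimension $q$, and regression error $\sigma^2$ per coordinate, the best attainable error is
$$\frac{\sigma^2}{1-(1-\sigma^2)N^{-2/q}}. \tag{1.2}$$
With subexponential $N$ this tends to one, the error of ignoring the data. An exponential budget is necessary even if we require only that a single informative draw have approximately the prior as its marginal law.

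Third, Theorem 6 finds the optimal risk in models with $q$ independent components. With $e^{qR}$ calls, it is the least loss of a one-component decision rule $A$ satisfying $I(X;A\mid\theta)\le R$.

### 1.3. Related Work and Our Approach

The curse of dimensionality has been quantified for particular ABC algorithms by Blum (2010), Fearnhead and Prangle (2012), and Barber, Voss and Webster (2015); see the review of Prangle (2015). Li and Fearnhead (2018) analyze well-chosen proposals in large samples. Frazier et al. (2024) and Li and Tang (2026) give accuracy guarantees for neural methods under assumptions on the model. These results do not constrain other algorithms.

The closest work on summaries is Bansal, Poudel and Scott (2026). They impose a budget on $I(X;T)$ and study the resulting information bottleneck (Tishby, Pereira and Bialek (1999)), whose Gaussian solution is a noisy linear statistic (Chechik et al. (2005)). Fischer (2020) uses the conditional form of this information as a training penalty. In our setting the budget is the number of simulations, and the information constraint is derived from it.

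Among lower bounds, Gerber and Polyanskiy (2022) treat likelihood-free testing between two hypotheses. Gopalan, Hu and Rothblum (2024) show that auditing a given multiclass predictor for full calibration takes exponentially many samples. Our procedures may choose their own simulations and may give up information to become calibrated. To our knowledge, the optimal exchange between the two has not been determined before.

The proofs use several established ideas. Lemma 1 adapts moment matching from distribution property estimation (Valiant and Valiant (2011); Wu and Yang (2016)). Algorithm 1 uses the conditional resampling identity of Andrieu, Doucet and Holenstein (2010). It checks itself on simulated truths, in the spirit of Cusumano-Towner and Mansinghka (2017), and its sample size reflects the principle of Chatterjee and Diaconis (2018). Section 3.2 combines a Poisson codebook, as in Li and El Gamal (2018), with a choice of rate suggested by the wiretap channel of Wyner (1975). The main new contributions are the lower bounds, Theorems 1 and 4.

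### 1.4. Organization

Section 2 proves the general lower and upper bounds. Sections 3 and 4 optimize over all procedures, for regression summaries and for independent components respectively. Section 5 discusses the scope of the results.

## 2. Methods

All spaces are standard Borel, logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences. Write
$$\mathcal U_\delta(P)=\{P':\ \sup_\theta \mathrm{TV}(P'_\theta,P_\theta)\le\delta\}.$$
A procedure may be designed with complete knowledge of $P$, so training on $P$ is free. We ask only that it remain informative when the actual simulator lies in $\mathcal U_\delta(P)$. We say that $P$ has *continuous posteriors* if $\pi(\cdot\mid X)$ almost surely has no atoms. This holds for any dominated model with an atomless prior.

### 2.1. A Lower Bound for All Procedures

We begin with two random seed generators that are hard to tell apart. One is almost uniform, while the other has few possible values.

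**Lemma 1.** *Let $N\ge1$ and $0<\delta\le1/2$. There are an integer $G\le C\delta^{-3}N\log^2(N/\delta)$ and random probability measures $\mu_0,\mu_1$ on $[0,1]$ such that:*

1. *$\mu_0$ is always within $\delta$ of the uniform law in total variation;*
2. *$\mu_1=\sum_{i=1}^Gp_i\delta_{\omega_i}$, where the $\omega_i$ are independent uniforms, independent of the weights;*
3. *the unconditional laws of $N+1$ conditionally independent draws from $\mu_0$ and from $\mu_1$ are within $\delta/(N+1)$ in total variation.*

*Proof.* Let $d=56/\delta$. For an integer $L\ge1$ put
$$F(x)=x(x-1)\prod_{i=1}^L\Big(1-\frac{x}{di^2}\Big).$$
By Lagrange interpolation, the signed measure with mass $1/F'(x)$ at each root annihilates polynomials of degree at most $L$. Its mass at zero is $-1$. For $1\le j\le L$,
$$|F'(dj^2)|=(dj^2-1)\frac{(L-j)!\,(L+j)!}{2(L!)^2}\ge\frac{dj^2-1}{2},$$
so the roots $dj^2$ carry total absolute mass at most $7/d$. Normalize the negative and positive parts to probability measures $\nu_0$ and $\nu_1$. They have the same first $L$ moments, and $\nu_0(\{0\})\ge1-\delta/8$. Apart from this atom, both are supported in $[1,B]$, where $B=dL^2$.

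Let $s=C_0N/\delta^2$, with $C_0$ a large constant. For $\nu\in\{\nu_0,\nu_1\}$, take a Poisson process $\{(v_i,\omega_i)\}$ on $[1,B]\times[0,1]$ with intensity $sBv^{-1}\nu(dv)\,d\omega$. Set
$$\xi=\nu(\{0\})\,\mathrm{Leb}+\sum_i\frac{v_i}{sB}\,\delta_{\omega_i}.$$
This defines $\xi_0$ and $\xi_1$.

Each atom has mass at most $1/s$, so the Poisson exponential formula gives three tail bounds. The atomic mass of $\xi_0$ exceeds $\delta/2$ with probability at most $e^{-s\delta/4}$. The total mass of $\xi_1$ is below $1/2$ with probability at most $e^{-s/8}$. The number of atoms of $\xi_1$ exceeds $2sB$ with probability at most $e^{-sB/3}$.

Outside these events let $\mu_i$ be $\xi_i$ normalized. On them, let $\mu_0$ be uniform and let $\mu_1$ be a point mass at a fresh uniform location. Properties 1 and 2 hold with $G=\lceil2sB\rceil$, allowing zero weights.

Given $\xi$, now draw a Poisson sample with intensity $s\xi$. Unconditionally, the numbers of values that occur exactly $j$ times, $j\ge1$, are independent Poisson variables with means
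$$\lambda_j(\nu)=\frac{s}{j!}\int e^{-v/B}(v/B)^{j-1}\nu(dv).$$
Given these counts, the distinct values are independent uniforms. Expanding the exponential and using the matched moments, the two Poisson samples have total variation distance at most
$$\sum_{j\ge1}|\lambda_j(\nu_0)-\lambda_j(\nu_1)|\le s\sum_{n\ge L+2}\frac{2^n}{n!}.$$
This is at most $\delta/\{2(N+1)\}$ for some $L\le C\log(N/\delta)$.

In random order, the sample consists of independent draws from the normalized $\xi$. When $\xi$ has mass at least $1/2$, there are at least $N+1$ draws except with probability $e^{-s/16}$. For large $C_0$, all the exceptional probabilities sum to at most $\delta/\{2(N+1)\}$. This proves property 3. ∎

A procedure has *list size* $J$ if, before its first call, it fixes at most $J$ elements of $\mathcal T$, and its report is one of them or $\bot$. The list may depend on $X$ and on internal randomness. A summary computed in advance has $J=1$. An arbitrary report in a finite set has $J\le|\mathcal T|$.

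Call a measurable set $E\subset\Theta\times\mathcal X\times\mathcal T$ *$\alpha$-rare* if
$$P_\theta\{x:(\theta,x,t)\in E\}\le\alpha\qquad\text{for all }\theta,t.$$

**Theorem 1.** *Let $P$ have continuous posteriors and let $0<\delta\le1/2$. Consider an $\epsilon$-calibrated procedure with budget $N$, $k\ge1$ draws and list size $J$. There is a Markov kernel $\bar K$ from data to reports such that the law $Q=\pi(d\theta)P_\theta(dx)\bar K(dt\mid x)$ has the following properties.*

*(a) For every measurable $f$ with values in $[0,1]$,*
$$\mathbb E_Qf\ge\inf_{P'\in\mathcal U_\delta(P)}\mathbb E_{P'}f(\theta_0,X,T)-\delta.$$

*(b) For every $\alpha$-rare set $E$,*
$$Q(E)\le2\epsilon+\frac{\log J}{k}+C\delta^{-3}\alpha N\log^2(N/\delta).$$

*Proof.* Represent $P_\theta$ as the law of $\psi(\theta,\omega)$, with $\psi$ measurable and $\omega$ uniform. Take a finite partition of $\Theta$ and attach an independent copy of $\mu_i$ to each cell. Let $P^i$ be the random simulator that, at $\theta$, draws $\omega$ from the copy attached to the cell of $\theta$ and returns $\psi(\theta,\omega)$. Then $P^0\in\mathcal U_\delta(P)$.

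Including the generation of $X$, a run visits at most $N+1$ cells and uses at most $N+1$ seeds from each. Assign independent seed sequences to cells in order of first visit. By Lemma 1, the averaged laws of the runs under $P^0$ and $P^1$ are within $\delta$.

Next define an *ideal experiment*. One copy of $\mu_1$ is attached to $\theta_0$ and generates $X$. A separate copy is attached to each distinct parameter value that the procedure calls or returns. A single draw from $\mu_1$ is uniform, so $(\theta_0,X)$ has its law under $P$. The run is independent of $\theta_0$ given $X$, and we let $\bar K$ be the conditional law of its report. Since the posterior has no atoms, almost surely no call or draw equals $\theta_0$.

The ideal experiment can be coupled with the experiment under $P^1$ so that they agree unless two distinct parameter values of the ideal run share a cell. Along refining partitions that separate points, the probability of this tends to zero. This proves (a).

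For (b), say that $(\theta,t)$ is *matched* if $(\theta,\psi(\theta,\omega),t)\in E$ for one of the $G$ locations $\omega$ attached to $\theta$. For $0\le j\le k$, let $F_j$ be the event that $(\theta_j,T)$ is matched and $\theta_j$ differs from all the other $\theta_i$, $0\le i\le k$.

For each realization of $P^1$, interchanging $\theta_0$ and $\theta_j$ turns $F_0$ into $F_j$. Apply calibration, average over $P^1$, and refine the partition. In the ideal experiment this gives
$$Q(E)\le\mathbb P(F_0)\le2\epsilon+\frac1k\sum_{j=1}^k\mathbb P(F_j). \tag{2.1}$$

For $j\ge1$, a match can come from a location that no call used. Given the run, such locations are still independent uniforms. They therefore contribute at most $G\alpha$ to $\mathbb P(F_j)$.

For the used locations, fix $t$ in the list. Let $H_t$ count the calls that use a location for the first time and return $x$ with $(\theta,x,t)\in E$, where $\theta$ is the parameter called. Given the past, each call does so with probability at most $\alpha$. Hence $\mathbb Ee^{H_t}\le e^{2N\alpha}$, and Jensen's inequality gives
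$$\mathbb E\max_tH_t\le\log J+2N\alpha.$$
The draws for which $F_j$ holds are distinct, so their matches through used locations come from different calls. Thus
$$\sum_{j=1}^k\mathbb P(F_j)\le kG\alpha+\log J+2N\alpha.$$
Substituting in (2.1) proves (b). ∎

### 2.2. ABC with a Calibration Check

Let $K(t\mid x)$ be a summary density with respect to a $\sigma$-finite measure. Let $r(\theta\mid t)>0$ be a proposal density with respect to $\pi$, for example the output of a network. A *pool at $t$* consists of $n$ independent pairs
$$\theta_i'\sim r(\cdot\mid t)\,\pi,\qquad X_i'\sim P_{\theta_i'},\qquad\text{with weights}\quad w_i=\frac{K(t\mid X_i')}{r(\theta_i'\mid t)}.$$

> **Algorithm 1** (checked ABC). Let $0<\epsilon<1$ and $m=\lceil12\epsilon^{-1}\log(1/\epsilon)\rceil$.
>
> 1. Draw $T\sim K(\cdot\mid X)$.
> 2. Repeat $m$ times, independently of $X$ and $T$: draw $\theta_0'\sim\pi$, $X_0'\sim P_{\theta_0'}$, $t\sim K(\cdot\mid X_0')$, and a pool at $t$. Give $(\theta_0',X_0')$ the weight $w_0$ by the same formula, and record $w_0/(w_0+\dots+w_n)$.
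> 3. If the average record exceeds $\epsilon/2$, return $\bot$ and $k$ independent prior draws.
> 4. Otherwise report $T$. Select each $\theta_j$ from a fresh pool at $T$, with probability proportional to weight. If all weights vanish, use a prior draw.

The budget is $m+(m+k)n$. Let $\beta$ be the expected value of one record, let $p(t)$ be the marginal density of the summary in step 1, and put
$$W=\frac{K(T\mid X)}{r(\theta_0\mid T)\,p(T)}.$$

**Theorem 2.** *Algorithm 1 is $\epsilon$-calibrated for every $K$, $r$ and $n$. For every $\gamma>0$,*
$$\beta\le3\,\mathbb P(W>\gamma)+20\gamma/n. \tag{2.2}$$
*If $\beta\le\epsilon/4$, the check is passed with probability at least $1-\epsilon$. Given that it is passed, the draws can be coupled to agree with $k$ independent draws from $\pi(\cdot\mid T)$ except with probability $k\beta$.*

*Proof.* Condition on $t$ in step 2 and write $W_i=w_i/p(t)$. Relative to $n+1$ independent proposals, the pairs $0,\dots,n$ have density $W_0$.

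Select an index $I\in\{0,\dots,n\}$ with probability proportional to weight. The joint density of the pairs and the event $I=i$ is $W_0W_i/\sum_lW_l$, which is symmetric in $0$ and $i$. Hence $\theta_I'$ has the law of $\theta_0'$, namely $\pi(\cdot\mid t)$. This selection can be coupled to agree with selection from the pool alone unless $I=0$. Writing $\nu_t$ for the law of the latter, we get
$$\mathbb E\,\mathrm{TV}\big(\nu_T,\pi(\cdot\mid T)\big)\le\beta.$$
This proves the last assertion.

The check is independent of $(\theta_0,X,T)$. If it fails, the output is exactly exchangeable with $\theta_0$. If it passes, the joint law is within $\beta$ of the law in which all $k+1$ parameters are independent draws from $\nu_T$. The calibration error is therefore at most $\beta\,\mathbb P(\text{pass})$. This is at most $\epsilon$, because for $\beta>\epsilon$ Chernoff's inequality gives $\mathbb P(\text{pass})\le e^{-m\beta/8}\le\epsilon$. For $\beta\le\epsilon/4$ it gives $\mathbb P(\text{fail})\le e^{-m\epsilon/12}\le\epsilon$.

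For (2.2), let $u(t)=\mathbb P(W>\gamma\mid T=t)$. For $i\ge1$, the variable $W_i\mathbf 1\{W_i\le\gamma\}$ has mean $1-u(t)$ and variance at most $\gamma$. If $u(t)\le1/2$, Chebyshev's inequality shows that $\sum_{i\ge1}W_i\ge n/4$ except with probability $16\gamma/n$. When this holds and $W_0\le\gamma$, the record is at most $4\gamma/n$. The events $W_0>\gamma$ and $u(t)>1/2$ have total probability at most $3\mathbb P(W>\gamma)$. ∎

### 2.3. The Cost of a Summary Statistic

Fix $K$, $k$ and $0<\epsilon\le1/5$, and set $\delta=\epsilon/50$. Consider the $\epsilon$-calibrated procedures that draw $T\sim K(\cdot\mid X)$ at the outset and report either $T$ or $\bot$. Let $N^*$ be the least budget among those that report $\bot$ with probability at most $\epsilon$ under every $P'\in\mathcal U_\delta(P)$.

**Theorem 3.** *Let $P$ have continuous posteriors, define $\Lambda$ by (1.1), and let $\lambda\ge1$.*

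*(a) If $\mathbb P(\Lambda\ge\lambda)\ge5\epsilon$, then $N^*\log^2(N^*/\delta)\ge\epsilon^4\lambda/C$.*

*(b) If $\mathbb P(\Lambda>\lambda)\le\epsilon/50$, then $N^*\le C\{k+\epsilon^{-1}\log(1/\epsilon)\}\lambda/\epsilon$.*

*Proof.* By Markov's inequality, the set
$$E=\{(\theta,x,t):K(t\mid x)\ge\lambda\,p(t\mid\theta),\ 0<p(t\mid\theta)<\infty\} \tag{2.3}$$
is $(1/\lambda)$-rare. Under every $P'\in\mathcal U_\delta(P)$, the triple with the reported summary lies in $E$ with probability at least $4\epsilon-\delta$. Theorem 1 with $J=1$ gives
$$4\epsilon-2\delta\le2\epsilon+C\delta^{-3}\lambda^{-1}N^*\log^2(N^*/\delta),$$
which proves (a).

For (b), use Algorithm 1 with $r(\theta\mid t)=\{1+p(t\mid\theta)/p(t)\}/2$, taking $r=1$ where $p(t)\in\{0,\infty\}$. Then $W\le2\Lambda$ under $P$.

Let $p'$ and $W'$ be the corresponding quantities under $P'\in\mathcal U_\delta(P)$, with the same $r$. The law of $(\theta_0,X,T)$ changes by at most $\delta$. Also, the event $p'(T)<p(T)/2$ has probability at most $\int(p-p')_+\le\delta$ under $P'$. Hence $W'>4\lambda$ has probability at most $3\epsilon/50$. With $n=\lceil1200\lambda/\epsilon\rceil$, (2.2) gives $\beta\le\epsilon/4$, and Theorem 2 applies. ∎

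For the noisy summary of Section 1.1, $1/\Lambda$ is the probability that ABC accepts a simulation run at the true parameter. Theorem 3 says that this acceptance probability governs every calibrated method. In particular, if $S\in\mathbb R^q$ has densities bounded uniformly in $\theta$, the familiar cost $h^{-q}$ cannot be improved by more than logarithmic factors.

## 3. Example: Regression Estimate as Summary Statistic

### 3.1. ABC and Summary Statistics

We now leave the choice of summary to the procedure, and judge only its draws. Let $\pi=N(0,I_q)$ and $0<\sigma<1$. The procedure is given an estimate $S:\mathcal X\to\mathbb R^q$, such as a trained network. Let $\mathcal P_q(\sigma)$ be the class of all problems $(\mathcal X,S,P)$ with
$$\mathbb P\{\|S(X)-\theta_0\|^2>\sigma^2q\}\le q^{-3}.$$
With $\bar\theta=k^{-1}\sum_{j=1}^k\theta_j$, the risk is $\mathbb E\min\{\|\bar\theta-\theta_0\|^2/q,\,1\}$.

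For a target error $D\in(\sigma^2,1)$, define
$$a=\sqrt{1-\sigma^2},\qquad b=\frac{\sqrt{1-D}}a,\qquad R_\sigma(D)=\frac12\log\frac{D}{1-b^2}=\frac12\log\frac{D(1-\sigma^2)}{D-\sigma^2}.$$
The function $R_\sigma$ decreases from $\infty$ to $0$.

**Proposition 1.** *Let $R>R_\sigma(D)$, $k=q^2$ and $\epsilon=1/q$. For large $q$, Algorithm 1 with a noisy rescaling of $S$ as summary and a Gaussian proposal has budget at most $e^{qR}$ and risk at most $D+o(1)$, uniformly over $\mathcal P_q(\sigma)$.*

*Proof.* Let $\tilde S=\sqrt q\,S(X)/\|S(X)\|$, with an arbitrary direction if $S(X)=0$. Take
$$T=b\tilde S+\sqrt{1-b^2}\,Z,\qquad Z\sim N(0,I_q),$$
and the proposal $N(abT,DI_q)$. Write $\varphi_v$ for the density of $N(0,vI_q)$. Since $D=1-a^2b^2$, we have $r(\theta\mid t)=\varphi_D(t-ab\theta)/\varphi_1(t)$. Therefore
$$\log W=qR_\sigma(D)-\frac{\|Z\|^2}2+\frac{\|T-ab\theta_0\|^2}{2D}+\log\frac{\varphi_1(T)}{p(T)}. \tag{3.1}$$

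If $\|S(X)-\theta_0\|^2\le\sigma^2q<\|\theta_0\|^2$, then
$$\langle\theta_0,\tilde S\rangle\ge\sqrt q\,(\|\theta_0\|^2-\sigma^2q)^{1/2}. \tag{3.2}$$
Fix $\eta>0$. By (3.2) and Gaussian concentration, $\|Z\|^2\ge(1-\eta)q$ and $\|T-ab\theta_0\|^2\le D(1+\eta)q$, except with probability $q^{-3}$ plus an exponentially small term. By Markov's inequality, the last term of (3.1) exceeds $\eta q$ with probability at most $e^{-\eta q}$.

Take $\gamma=e^{q(R_\sigma(D)+2\eta)}$ and $n=\lceil q^3\gamma\rceil$. For small $\eta$ the budget is at most $e^{qR}$, and (2.2) gives $\beta=O(q^{-3})$. By Theorem 2, the draws agree with exact draws from $\pi(\cdot\mid T)$ except with probability $O(1/q)$.

For exact draws,
$$\mathbb E\|\bar\theta-\theta_0\|^2=(1+k^{-1})\,\mathbb E\|\theta_0-\mathbb E[\theta_0\mid T]\|^2\le(1+k^{-1})\,\mathbb E\|\theta_0-abT\|^2.$$
Now $\mathbb E\|T\|^2=q$. Also $\mathbb E\langle\theta_0,\tilde S\rangle\ge(a-o(1))q$, by (3.2) and the Cauchy–Schwarz inequality on the exceptional event. The right side is thus at most $(D+o(1))q$. ∎

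### 3.2. Design of Hard Simulators

The simulators in Theorem 1 vary on a fine scale in $\theta$, and the resulting miscalibration is measured in total variation. The next theorem uses smooth simulators, and its errors are of order $\sqrt q$, the scale of the prior. Calibration is required only at the simulator constructed. We write $\cos(x,y)$ for the cosine of the angle between two vectors, taken as zero if either vanishes.

**Theorem 4.** *Let $0<R<R_\sigma(D)$. There are constants $r_0,L,F>0$, depending only on $(\sigma,D,R)$, with the following property. Take any sequence of procedures with $N\le e^{qR}$ and $\log k=o(q)$. For large $q$ there is a problem in $\mathcal P_q(\sigma)$, with $\mathcal X=\mathbb R^q$, linear $S$, a smooth positive likelihood and Fisher information at most $FI_q$, at which both statements below hold.*

*(a) If $(\theta_0,\dots,\theta_k)$ can be coupled with an exchangeable $(y_0,\dots,y_k)$ so that $\max_j\|y_j-\theta_j\|\le r_0\sqrt q$ with probability at least $1-\epsilon$, then*
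$$\mathbb P\{\|\bar\theta-\theta_0\|^2\le Dq\}\le\epsilon+L/k+o(1).$$

*(b) If $\theta_1$ can be coupled with $y\sim\pi$ so that $\|y-\theta_1\|\le r_0\sqrt q$ with probability at least $1-\epsilon$, then*
$$\mathbb P\{\cos(\theta_1,\theta_0)\ge\sqrt{1-D}\}\le\epsilon+o(1).$$

*Proof.* The simulator will pass through a hidden codeword $(u,w)$. The procedure cannot reproduce the codeword behind the observed data. An accurate output nevertheless places $u$ in a short list, and then $w$ distinguishes $\theta_0$ from all the draws.

Decrease $\sigma$ slightly, keeping $R<R_\sigma(D)$. We use the decreased value throughout, and return to the original value only to check membership in the class. Set $S(x)=ax$.

**Step 1: a Gaussian model.** In one coordinate, let $(\theta,X)$ be standard normals with correlation $a$, and let $e_1,e_2$ be independent standard normals. Put $c=a(1-b^2)/D$. For small $h\ge0$ define
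$$u=\frac{X-c\theta+he_1}{(1-2ac+c^2+h^2)^{1/2}},\qquad w=h\,\frac{\theta-aX}\sigma+\sqrt{1-h^2}\,e_2,$$
and let $V=(u,w)$ and $\kappa=\operatorname{corr}(u,X)$. Then $\kappa>0$, since $ac<1$. The variable $w$ is independent of $X$, and $\operatorname{corr}(w,\theta)=h\sigma$.

At $h=0$, with $v=1-2ac+c^2$, direct calculation gives
$$I(V;\theta)=\tfrac12\log(v/\sigma^2),\qquad v(1-\kappa^2b^2)=\sigma^2(1-b^2)/D.$$
Hence, at $h=0$,
$$-\tfrac12\log(1-\kappa^2b^2)-I(V;\theta)=R_\sigma(D). \tag{3.3}$$
Fix $h>0$ so small that the left side still exceeds $R$. The vector $(\theta,X,u,w)$ is then nondegenerate.

Write $V\mid\theta\sim N(\mathbf m\theta,\Sigma)$. For small $\tau\in(0,1)$, the same joint law is obtained by drawing, in order,
$$Y\sim N(\theta,\tau^2),\qquad V\sim N(\mathbf mY,\Sigma-\tau^2\mathbf m\mathbf m^\top),\qquad X\sim N(c_1\theta+c_2u+c_3w,s^2), \tag{3.4}$$
for suitable constants with $s>0$. As $\tau\to0$, $I_0:=I(V;Y)$ tends to $I(V;\theta)$. We may therefore fix $\tau$, $\eta>0$ and $\rho\in(0,\kappa b)$ such that
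$$I_0+R+3\eta\le-\tfrac12\log(1-\rho^2). \tag{3.5}$$
From now on, the *Gaussian model* means $q$ independent copies of (3.4).

**Step 2: the simulator.** Let $g(v\mid y)$ be the density of $V$ given $Y=y$, relative to the marginal law of $V$. Let $\Pi$ be a Poisson process of points $(v,z)$ with intensity $\mathrm{Law}(V)\otimes\mathrm{Leb}$ on $\mathbb R^{2q}\times(0,\infty)$. Put $M=e^{q(R+\eta)}$. Call $(v,z)$ *eligible for $y$* if
$$\|y\|\le2\sqrt q\qquad\text{and}\qquad z\le Mg(v\mid y).$$
For $y$ in this ball the number of eligible points is Poisson with mean $M$, and their $v$-components have the law of $V$ given $Y=y$.

The simulator $P^\Pi$ follows (3.4), except that $V$ is taken from a uniformly chosen point eligible for $Y$. If there is none, $V$ is drawn as in (3.4).

For fixed $\Pi$, the parameter enters only through two nondegenerate Gaussian kernels. The likelihood is thus smooth and positive. Its Fisher information is at most that of $(Y,V,X)$, which is $(\tau^{-2}+c_1^2s^{-2})I_q$.

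Averaged over $\Pi$, the variables $(\theta_0,Y_0,V_0,X)$ that generate the observation follow the Gaussian model. So $\|aX-\theta_0\|^2/q$ exceeds the original value of $\sigma^2$ with exponentially small probability. By Markov's inequality, $P^\Pi$ belongs to the required class with probability $1-o(1)$.

Call a point *active* if $z\le H:=Me^{q(I_0+\eta)}$. By the law of large numbers for $\log g(V_0\mid Y_0)$, the observation uses an active point $p_0$ with probability $1-o(1)$. Write $V_0=(u_0,w_0)$.

**Step 3: the calls miss $p_0$.** Mecke's formula for a Poisson process with intensity $dp$ states that
$$\mathbb E\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})=\int\mathbb Ef(p,\Pi)\,dp\qquad(f\ge0).$$
Let $\Pi'=\Pi\setminus\{p_0\}$, and let $n'(y)$ count its points eligible for $y$. Fix $Y_0=y$ in the ball. By the formula, $(p_0,\Pi')$ has density $M/(n'(y)+1)$ relative to the law in which $p_0$ is drawn from the normalized intensity on the eligible set and $\Pi'$ is an independent copy of $\Pi$. This density tends to one in $L^1$. At a cost $o(1)$ in total variation, we may thus take $\Pi'$ independent of $(\theta_0,Y_0,p_0,X)$.

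Couple the calls answered from $\Pi'\cup\{p_0\}$ with calls answered from $\Pi'$. A call with $Y=y$ in the ball gives different answers with probability at most $1/(n'(y)+1)$. Outside the ball the answers agree. The set
$$B=\{y:\|y\|\le2\sqrt q,\ n'(y)<M/2\}$$
has expected volume at most $(4\sqrt q)^qe^{-M/8}$. Whatever parameter is called, the conditional density of $Y$ is at most $\tau^{-q}$. The two runs therefore differ with probability at most
$$N\big\{2/M+(4\sqrt q/\tau)^qe^{-M/8}\big\}=o(1).$$

In the run using $\Pi'$, the draws are independent of $(\theta_0,V_0)$ given $X$. Given $X$, each of $\theta_0-aX$, $u_0-\kappa X$ and $w_0$ is centered Gaussian with covariance at most $I_q$. Since $\log k=o(q)$, their projections on the directions of $\theta_1,\dots,\theta_k,\bar\theta$ are uniformly $o(\sqrt q)$ with probability $1-o(1)$.

It follows that, in the actual experiment, the following *typical event* has probability $1-o(1)$. The point $p_0$ is active, the norms of $\theta_0,u_0,w_0$ are $(1+o(1))\sqrt q$, and uniformly over $x\in\{\theta_1,\dots,\theta_k,\bar\theta\}$,
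$$\cos(u_0,x)=\frac\kappa a\cos(\theta_0,x)+o(1),\qquad\cos(w_0,x)=o(1),\qquad\cos(w_0,\theta_0)=h\sigma+o(1). \tag{3.6}$$

**Step 4: the active points are sparse.** A uniform direction has cosine at least $\rho$ with a given vector with probability at most $(1-\rho^2)^{(q-2)/2}$. By (3.5), for fixed $x$, the number of active points with $\cos(u,x)\ge\rho$ is Poisson with mean $O(e^{-\eta q})$.

Put $\Delta=(\kappa b-\rho)/3$, and take a $\Delta$-net of the unit sphere with at most $(3/\Delta)^q$ elements. Choose an integer $L$ with $L\eta>\log(3/\Delta)$. A union bound and Markov's inequality show that, with probability $1-o(1)$:

(i) for every $x$, at most $L$ active points satisfy $\cos(u,x)\ge\rho+\Delta$;

(ii) the set of $y$ with $\cos(u,y)\ge\rho$ for some active point has prior probability $o(1)$.

Fix a realization of $\Pi$ that satisfies (i) and (ii), gives a problem in the required class, and gives the typical event conditional probability $1-o(1)$.

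**Step 5: proof of (a).** Say that index $j$ is *singled out* in $(y_0,\dots,y_k)$ if some active point satisfies $\cos(u,\sum_iy_i)\ge\rho+\Delta$ and, for that point, $j$ is the only index with
$$\frac{\langle w,y_j\rangle}{\|w\|}>\frac{h\sigma}4\big(\|y_j\|+\sqrt q\big). \tag{3.7}$$
By (i), at most $L$ indices are singled out. The definition is symmetric in the indices, so an exchangeable tuple has index $0$ singled out with probability at most $L/(k+1)$.

Suppose that the typical event holds, that $\|\bar\theta-\theta_0\|^2\le Dq$, and that $\max_j\|y_j-\theta_j\|\le r_0\sqrt q$. Then
$$\|\bar\theta\|\ge(1-\sqrt D-o(1))\sqrt q,\qquad\cos(\theta_0,\bar\theta)\ge ab-o(1).$$
By (3.6), $\cos(u_0,\bar\theta)\ge\kappa b-o(1)$. Moreover,
$$\Big\|\frac1k\sum_{i=0}^ky_i-\bar\theta\Big\|\le(2/k+2r_0)\sqrt q.$$

Assertion (a) is trivial for $k\le L$. By enlarging $L$ and taking $r_0$ small, we may therefore assume that the unit vectors along $\sum_iy_i$ and $\bar\theta$ differ by at most $\Delta$. Thus $\cos(u_0,\sum_iy_i)\ge\rho+\Delta$ for large $q$. If also $r_0\le h\sigma/8$, then (3.6) shows that (3.7) holds for $w_0$ exactly when $j=0$. So index $0$ is singled out, and (a) follows.

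**Step 6: proof of (b).** Take $r_0\le\Delta/4$. Suppose that the typical event holds, $\cos(\theta_1,\theta_0)\ge ab$, $\|y-\theta_1\|\le r_0\sqrt q$ and $\|y\|\ge\sqrt q/2$. By (3.6),
$$\cos(u_0,y)\ge\kappa b-4r_0-o(1)\ge\rho.$$
This has probability $o(1)$ by (ii). The event $\|y\|<\sqrt q/2$ also has probability $o(1)$, which proves (b). ∎

### 3.3. Results

**Theorem 5.** *Let $k=q^2$, $\epsilon=1/q$ and $R>0$. As $q\to\infty$, the minimax risk over $\mathcal P_q(\sigma)$, among all $\epsilon$-calibrated procedures with budget $e^{qR}$, converges to*
$$D_\sigma(R)=\frac{\sigma^2}{1-(1-\sigma^2)e^{-2R}}.$$
*The limit is unchanged if one allows only the ABC procedures of Proposition 1.*

*Proof.* The function $D_\sigma$ is the inverse of $R_\sigma$. For $D\in(D_\sigma(R),1)$, Proposition 1 gives risk at most $D+o(1)$. For $D\in(\sigma^2,D_\sigma(R))$, every calibrated procedure satisfies the hypothesis of Theorem 4(a). At some problem in the class, its loss is then at least $D$ with probability $1-o(1)$. ∎

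For small $\sigma$, coming within a factor of two of the regression error costs about $2^{q/2}$ simulations. Coming within ten percent costs about $11^{q/2}$. The dimension of the raw data plays no part once $S$ is given.

Since $R_\sigma(D)>0$ for every $D<1$, Theorem 4(b) has a further consequence. Suppose a method with subexponential budget reproduces the prior on average for every simulator. Then, at some smooth simulator, its draws have no asymptotically positive correlation with the truth, although $S(X)$ is accurate there.

## 4. Example: Independent Components

### 4.1. ABC and Summary Statistics

Theorem 5 concerns the worst case over a class. We now find the optimum near a specified model. Let $(\pi,P)$ be any model with continuous posteriors, let $\mathcal A$ be a finite set of actions, and let $\ell:\Theta\times\mathcal A\to[0,1]$ be a loss. Define
$$D_P(R)=\inf\{\mathbb E\,\ell(\theta,A):\ \theta\to X\to A\text{ is a Markov chain},\ I(X;A\mid\theta)\le R\}. \tag{4.1}$$
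Mutual information is convex in the channel. Hence $D_P$ is convex and nonincreasing, and it is continuous on $(0,\infty)$.

Consider $q$ independent copies of the model. A procedure reports a decision $T\in\mathcal A^q$ along with its draws. This covers methods that return only draws, because a decision computed from an additional batch of exchangeable draws can serve as the report. The *local risk* is the supremum of $q^{-1}\sum_i\mathbb E\,\ell(\theta_{0,i},T_i)$ over $\mathcal U_\delta(P^{\otimes q})$.

### 4.2. Results

**Theorem 6.** *Let $k=q^2$, $\epsilon=1/q$, $\delta=\epsilon/50$ and $R>0$. The least local risk of an $\epsilon$-calibrated procedure with budget $e^{qR}$ converges to $D_P(R)$.*

*Proof.* For the upper bound, choose a channel with $I(X;A\mid\theta)<R$ and loss arbitrarily close to $D_P(R)$. Apply it independently to each component. Then $\Lambda$ is a product of independent and identically distributed factors, each with mean at most $|\mathcal A|$ and with mean logarithm $I(X;A\mid\theta)$.

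For $R'$ strictly between this information and $R$, Chernoff's inequality makes $\mathbb P(\Lambda>e^{qR'})$ exponentially small. Theorem 3(b) then gives a calibrated procedure within budget. Replacing $\bot$ by a fixed decision preserves calibration, and the local risk exceeds the loss of the channel by at most $\epsilon+\delta$.

For the lower bound, apply Theorem 1 with $J=|\mathcal A|^q$. Write $(\boldsymbol\theta,\mathbf X,T)$ for a triple with law $Q$, with subscripts now denoting components. Part (a), applied to one minus the average loss, shows that the expected loss under $Q$ is at most the local risk plus $\delta$.

Define $\Lambda$ from $\bar K$ and fix $\eta>0$. Part (b), applied to (2.3), gives $Q\{\Lambda\ge e^{q(R+\eta)}\}\to0$. Since $\mathbb E_Q\Lambda\le|\mathcal A|^q$, we also have $\mathbb E_Q(\log\Lambda-q\log|\mathcal A|)_+\le1$. Therefore
$$I(\mathbf X;T\mid\boldsymbol\theta)=\mathbb E_Q\log\Lambda\le q(R+\eta)+o(q).$$

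The $X_i$ are independent given $\boldsymbol\theta$, and the law of $X_i$ depends only on $\theta_i$. Hence
$$I(\mathbf X;T\mid\boldsymbol\theta)\ge\sum_iI(X_i;T_i\mid\boldsymbol\theta)\ge\sum_iI(X_i;T_i\mid\theta_i).$$
Under $Q$, each $\theta_i\to X_i\to T_i$ is a Markov chain. By (4.1) and convexity, the average loss is at least $D_P(R+\eta+o(1))$. Let $q\to\infty$ and then $\eta\to0$. ∎

## 5. Discussion

For calibrated inference, the cost of a summary is set by the information it retains about the simulator's noise, $I(X;T\mid\theta)$. This gives a design principle: minimize the loss of interest while keeping this information below the logarithm of the budget. Theorem 6 proves the principle optimal for independent components. Theorem 5 shows that the strategy of Fearnhead and Prangle (2012) and Jiang et al. (2017), with added noise and a Gaussian proposal, has the optimal exponent for a given regression accuracy.

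The results treat the simulator as a black box and ask for joint calibration. They leave room for cheaper methods that use a known factorization, access to latent variables, or a trusted parametric form. They do not restrict point estimation, the coverage of a single confidence region, or the calibration of one coordinate at a time. The upper bounds count the calls made after the summary and proposal have been supplied. An inaccurate proposal can make Algorithm 1 uninformative, but it cannot make it miscalibrated.

Jiang et al. (2017) emphasize a weaker property of the posterior mean, namely $\mathbb E[\theta\mid S]=S$. We have not determined the optimal exponent for guaranteeing this property alone.

## References

Andrieu, C., Doucet, A. and Holenstein, R. (2010). Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* **72**.

Bansal, V., Poudel, P. S. and Scott, J. G. (2026). Intrinsic information rates of summaries in simulation-based inference. arXiv:2610.34703.

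Barber, S., Voss, J. and Webster, M. (2015). The rate of convergence for approximate Bayesian computation. *Electron. J. Stat.* **9**.

Blum, M. G. B. (2010). Approximate Bayesian computation: a nonparametric perspective. *J. Amer. Statist. Assoc.* **105**.

Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Ann. Appl. Probab.* **28**.

Chechik, G., Globerson, A., Tishby, N. and Weiss, Y. (2005). Information bottleneck for Gaussian variables. *J. Mach. Learn. Res.* **6**.

Cook, S. R., Gelman, A. and Rubin, D. B. (2006). Validation of software for Bayesian models using posterior quantiles. *J. Comput. Graph. Statist.* **15**.

Cusumano-Towner, M. and Mansinghka, V. (2017). AIDE: an algorithm for measuring the accuracy of probabilistic inference algorithms. *NeurIPS*.

Fearnhead, P. and Prangle, D. (2012). Constructing summary statistics for approximate Bayesian computation: semi-automatic approximate Bayesian computation. *J. R. Stat. Soc. B* **74**.

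Fischer, I. (2020). The conditional entropy bottleneck. *Entropy* **22**.

Frazier, D. T., Kelly, R., Drovandi, C. and Warne, D. J. (2024). The statistical accuracy of simulation-based Bayesian inference. arXiv:2411.12068.

Gerber, P. R. and Polyanskiy, Y. (2022). Likelihood-free hypothesis testing. arXiv:2211.01126.

Gopalan, P., Hu, L. and Rothblum, G. N. (2024). On computationally efficient multi-class calibration. arXiv:2402.07821.

Hermans, J., Delaunoy, A., Rozet, F., Wehenkel, A., Begy, V. and Louppe, G. (2022). A crisis in simulation-based inference? Beware, your posterior approximations can be unfaithful. *Trans. Mach. Learn. Res.*

Jiang, B., Wu, T.-Y., Zheng, C. and Wong, W. H. (2017). Learning summary statistic for approximate Bayesian computation via deep neural network. *Statist. Sinica* **27**. arXiv:1510.02175.

Li, C. T. and El Gamal, A. (2018). Strong functional representation lemma and applications to coding theorems. *IEEE Trans. Inform. Theory* **64**.

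Li, R. and Tang, R. (2026). Neural estimation of summary statistics for simulation-based inference with non-asymptotic guarantees. arXiv:2610.13031.

Li, W. and Fearnhead, P. (2018). On the asymptotic efficiency of approximate Bayesian computation estimators. *Biometrika* **105**.

Prangle, D. (2015). Summary statistics in approximate Bayesian computation. arXiv:1512.05633.

Talts, S., Betancourt, M., Simpson, D., Vehtari, A. and Gelman, A. (2018). Validating Bayesian inference algorithms with simulation-based calibration. arXiv:1804.06788.

Tishby, N., Pereira, F. C. and Bialek, W. (1999). The information bottleneck method. *Proc. 37th Allerton Conference*.

Valiant, G. and Valiant, P. (2011). The power of linear estimators. *FOCS*.

Wilkinson, R. D. (2013). Approximate Bayesian computation (ABC) gives exact results under the assumption of model error. *Stat. Appl. Genet. Mol. Biol.* **12**.

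Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* **62**.

Wyner, A. D. (1975). The wire-tap channel. *Bell Syst. Tech. J.* **54**.
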